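\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}_2}

\title{A short proof that dense binary $PG(t-1,2)$-free matroids have critical number $t-1$ or $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tidor proved that a simple binary $PG(t-1,2)$-free matroid $M$ with $|M|>(1-3\cdot2^{-t})2^{r(M)}$ has critical number $t-1$ or $t$. We give a short, self-contained proof. A counting argument, with no induction on $t$, reduces all cases at once to $t=2$. That case, which earlier proofs take from the work of Davydov and Tombak and of Bruen and Wehlau, is settled here by Parseval's identity and two estimates on the cosets of the span of a shortest odd circuit.
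\end{abstract}

\section{Introduction}

All matroids in this paper are simple and binary. A matroid $M$ of rank $r(M)$ is thus given by a spanning set $E(M)$ of nonzero vectors in $\F^{r(M)}$, and we write $|M|$ for $|E(M)|$. Its \textit{critical number} $\chi(M)$ is the least codimension of a subspace that misses $E(M)$. A set of nonzero vectors, or a matroid, is \textit{$PG(t-1,2)$-free} if it does not contain all the nonzero vectors of a $t$-dimensional subspace. For $t=2$ we also say \textit{triangle-free}.

We are concerned with the density above which a $PG(t-1,2)$-free matroid must have small critical number. The question comes from graph theory. Brandt and Thomass\'e \cite{bt} showed that a triangle-free graph on $n$ vertices with minimum degree above $n/3$ is 4-colorable, and Goddard and Lyle \cite{gl} reduced the corresponding problem for larger cliques to the problem for triangles.

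Geelen and Nelson \cite{gn} constructed $PG(t-1,2)$-free matroids with arbitrarily large critical number and with density $|M|/2^{r(M)}$ arbitrarily close to $1-3\cdot2^{-t}$. They conjectured that above this density the critical number is $t-1$ or $t$. The case $t=2$ is contained in earlier work on caps and codes.

\begin{thm}[Bruen and Wehlau \cite{bw}, building on Davydov and Tombak \cite{dt}]
\label{thm:two}
Let $V$ be a finite binary vector space. If $E\subseteq V\setminus\{0\}$ is triangle-free and $|E|>\frac14|V|$, then $E$ is disjoint from a subspace of codimension at most $2$.
\end{thm}

The full conjecture was settled by Tidor. We refer to his result as the main theorem.

\begin{thm}[Tidor \cite{t}]
\label{thm:main}
Let $t\geq2$. If $M$ is $PG(t-1,2)$-free and $|M|>(1-3\cdot2^{-t})2^{r(M)}$, then $\chi(M)\in\{t-1,t\}$.
\end{thm}

\begin{rem}
\label{rem:easy}
The complement of $E(M)$ has fewer than $3\cdot2^{r(M)-t}$ elements, so it contains no subspace of codimension at most $t-2$. Hence $\chi(M)\geq t-1$, and it remains to prove that $\chi(M)\leq t$. Since $\chi(M)\leq r(M)$, we may also assume that $r(M)\geq t$.
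\end{rem}

Tidor's proof is an induction on $t$ with separate arguments for $t=3$, $t=4$, $t=5$ and $t\geq6$. It relies on Theorem \ref{thm:two} and on theorems of Govaerts and Storme \cite{gs}, Bose and Burton, and Dirac. The closest later work is that of Campbell, who proved the following, again by induction on $t$.

\begin{thm}[Campbell \cite{c}]
\label{thm:campbell}
If $r(M)\geq t$ and $M$ satisfies the hypotheses of Theorem \ref{thm:main}, then there is a subspace $G$ of codimension $t-2$ for which $E(M)\cap G$ is triangle-free.
\end{thm}

Together with Theorem \ref{thm:two}, this gives a second proof of the main theorem. Both routes therefore depend on the theory of large caps in \cite{bw,dt}.

We prove all three theorems using only linear algebra, counting and one application of Parseval's identity. In Section \ref{sec:big} we show that the complement of a maximal dense $PG(t-1,2)$-free set has a large overlap with its translate by any of its own elements, and so spans a small subspace. This gives Theorem \ref{thm:campbell} for all $t$ at once. In Section \ref{sec:two} we give a direct proof of Theorem \ref{thm:two}. The contributions of this paper are the descent in Proposition \ref{prop:pairs} and the way in which the three lemmas of Section \ref{sec:two} are combined. The other ingredients are known; we credit them as they appear and include their proofs.

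\section{Proof of main theorem for $t\geq3$}
\label{sec:big}

Throughout this section, $V=\F^r$ with $r\geq t$, and $N=2^{r-t}$ is the number of cosets of a $t$-dimensional subspace. Subsection \ref{ssec:tangent} contains the key counting argument, Subsection \ref{ssec:span} uses it to find the subspace $G$, and Subsection \ref{ssec:main} completes the reduction to Theorem \ref{thm:two}.

\subsection{Tangent subspaces}
\label{ssec:tangent}

We start with a standard fact, which is used in both sections.

\begin{lem}
\label{lem:odd}
Let $S$ be a set of nonzero vectors in a finite binary vector space. If no subset of $S$ of odd size has sum zero, then some linear functional equals $1$ on all of $S$.
\end{lem}

\begin{proof}
Choose a maximal independent subset of $S$ and a functional that equals $1$ on it. By hypothesis, every other element of $S$ is a sum of an odd number of the chosen vectors.
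\end{proof}

\begin{defn}
A set $Y\subseteq V$ with $0\in Y$ is \textit{blocking} if every $t$-dimensional subspace contains a nonzero element of $Y$. For nonzero $y\in Y$, a \textit{tangent at $y$} is a $t$-dimensional subspace $T$ with $Y\cap T=\{0,y\}$, and a \textit{$y$-pair} is a subset of $Y$ of the form $\{x,x+y\}$.
\end{defn}

\begin{lem}
\label{lem:small}
Let $Y$ be blocking, let $T$ be a tangent at $y$, and let $C$ be a coset of $T$. If $|Y\cap C|\leq3$, then $C$ contains a $y$-pair.
\end{lem}

\begin{proof}
This is clear for $C=T$. Otherwise $T\cup C$ is a subspace of dimension $t+1$, in which the nonzero elements of $Y$ form the set $S=\{y\}\cup(Y\cap C)$. No functional on $T\cup C$ equals $1$ on $S$, because its kernel would contradict the blocking property. By Lemma \ref{lem:odd}, some odd subset of $S$ has sum zero. Reducing modulo $T$ shows that this subset has an even number of elements in $C$. It therefore consists of $y$ and exactly two elements of $Y\cap C$, and these two form a $y$-pair.
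\end{proof}

When $Y$ is small, the restriction on $|Y\cap C|$ can be dropped.

\begin{prop}
\label{prop:pairs}
Let $Y$ be blocking with $|Y|<3N$, and let $y\in Y$ be nonzero. Then every coset of every tangent at $y$ contains a $y$-pair.
\end{prop}

\begin{proof}
Suppose not. Among all tangents $T$ at $y$ and all cosets $C$ of $T$ containing no $y$-pair, choose $T$ and $C$ so that $m=|Y\cap C|$ is least. Then $C\neq T$, and $m\geq4$ by Lemma \ref{lem:small}.

The subspace $T\cup C$ contains at least six elements of $Y$. It has $N/2$ cosets and $|Y|<6\cdot N/2$, so one of its other cosets contains at most five. Write that coset as $C_1\cup C_2$, where $C_1,C_2$ are cosets of $T$ with $|Y\cap C_1|\leq|Y\cap C_2|$. By Lemma \ref{lem:small}, each $C_i$ contains a $y$-pair $\{p_i,p_i+y\}$. There is no further element of $Y$ in $C_1$, and there is at most one in $C_2$. Hence the set
\[R=\bigl(Y\cap(C\cup C_2)\bigr)\setminus\{p_2,p_2+y\}\]
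has at most $m+1$ elements and contains no $y$-pair.

The vectors $y,p_1,p_2$ are independent, and $p_1+p_2\in C$. The only elements of their span that can lie in $R$ are $p_1+p_2$ and $p_1+p_2+y$, and at most one of these does. Choose a linear functional $f$ on $V$ uniformly at random subject to
\[f(y)=0,\qquad f(p_1)=f(p_2)=1.\]
A vector outside the span of $y,p_1,p_2$ lies in $\ker f$ with probability $\frac12$, so the expected size of $R\cap\ker f$ is at most $1+m/2<m$. Fix $f$ with $|R\cap\ker f|<m$, and put
\[T'=(T\cup C_1)\cap\ker f,\qquad C'=(C\cup C_2)\cap\ker f.\]
Since $Y\cap(T\cup C_1)=\{0,y,p_1,p_1+y\}$, the subspace $T'$ is a tangent at $y$. The set $C'$ is its coset $T'+p_1+p_2$, and $Y\cap C'=R\cap\ker f$. So $C'$ contains no $y$-pair and has fewer than $m$ elements of $Y$, contrary to the choice of $T$ and $C$.
\end{proof}

\subsection{The span of a minimal blocking set}
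\label{ssec:span}

The next proof uses a familiar argument from additive combinatorics, in the spirit of Fournier \cite{f}: translations that nearly preserve a set generate a small subgroup.

\begin{prop}
\label{prop:span}
If $Y$ is an inclusion-minimal blocking set with $|Y|<3N$, then $Y$ lies in a subspace of size at most $4N$.
\end{prop}

\begin{proof}
By minimality there is a tangent at each nonzero $y\in Y$. Each of its $N$ cosets contains a $y$-pair by Proposition \ref{prop:pairs}. Thus
\begin{equation}
\label{eq:overlap}
|Y\cap(Y+y)|\geq2N\qquad\text{for all }y\in Y,
\end{equation}
where the case $y=0$ follows from the others because $Y\neq\{0\}$.

Let $d(x)=|Y\setminus(Y+x)|$. Comparing $Y$ and $Y+x+x'$ with $Y+x$ gives $d(x+x')\leq d(x)+d(x')$, and by \eqref{eq:overlap} we have $d(y)\leq|Y|-2N<\frac13|Y|$ for $y\in Y$. So every $x\in Y+Y+Y$ has $d(x)<|Y|$, which means that $x\in Y+Y$. The set $G=Y+Y$ therefore satisfies $G+Y\subseteq G$, and so it is a subspace. It contains $Y$ since $0\in Y$.

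For $x\in G$ we have $|Y\cap(Y+x)|\geq|Y|-2(|Y|-2N)>N$. Using this on $G\setminus Y$ and \eqref{eq:overlap} on $Y$, we get
\[|Y|^2=\sum_{x\in G}|Y\cap(Y+x)|\geq N|G|+N|Y|.\]
Hence $N|G|\leq|Y|(|Y|-N)<6N^2$. As $|G|$ and $N$ are powers of two, $|G|\leq4N$.
\end{proof}

\subsection{Proof of main theorem}
\label{ssec:main}

\begin{proof}[Proof of Theorem \ref{thm:campbell}, and of Theorem \ref{thm:main} assuming Theorem \ref{thm:two}]
Let $r=r(M)\geq t$. The set $V\setminus E(M)$ is blocking and has fewer than $3N$ elements. Let $Y$ be a minimal blocking subset of it. By Proposition \ref{prop:span}, $Y$ lies in a subspace $G$ of size exactly $4N$, that is, of codimension $t-2$.

The set $G\setminus Y$ is triangle-free. Indeed, suppose that a 2-dimensional subspace $L\leq G$ meets $Y$ only in $0$, and let $K$ be a subspace with $V=G\oplus K$. Then $L+K$ has dimension $t$ and meets $G$ in $L$, so it meets $Y$ only in $0$. This is impossible since $Y$ is blocking. As $E(M)\cap G\subseteq G\setminus Y$, Theorem \ref{thm:campbell} follows.

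Now $|G\setminus Y|>N=\frac14|G|$. By Theorem \ref{thm:two}, some subspace of codimension at most 2 in $G$ is contained in $Y$. It misses $E(M)$ and has codimension at most $t$ in $V$. By Remark \ref{rem:easy}, this proves Theorem \ref{thm:main}.
\end{proof}

\section{Proof of main theorem for $t=2$}
\label{sec:two}

It remains to prove Theorem \ref{thm:two}. We find a hyperplane $H$, meaning a subspace of codimension 1, with much of $E$ outside it. We then show that $E\cap H$ has no odd circuit, since a shortest one would limit the sizes of both $E\cap H$ and $E\setminus H$.

\subsection{An unbalanced hyperplane}

The first step is the usual Fourier count of solutions to $x+y+z=0$; see \cite[Chapter 4]{tv}. The same count appears in \cite{gn,t}.

\begin{lem}
\label{lem:fourier}
If $E\subseteq V\setminus\{0\}$ is triangle-free and $|E|>\frac14|V|$, then some hyperplane $H$ satisfies $|E\setminus H|>\frac13|H|$.
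\end{lem}

\begin{proof}
Identify $V$ with $\F^r$. Put $\alpha=|E|/|V|$ and $\phi(\xi)=|V|^{-1}\sum_{x\in E}(-1)^{\xi\cdot x}$. Then $\phi(0)=\alpha$, and Parseval's identity gives $\sum_{\xi\neq0}\phi(\xi)^2=\alpha-\alpha^2$. Let $\eta\neq0$ minimize $\phi$ over the nonzero vectors. By orthogonality of characters,
\[0=\frac{|\{(x,y,z)\in E^3:x+y+z=0\}|}{|V|^2}=\sum_\xi\phi(\xi)^3\geq\alpha^3+\phi(\eta)(\alpha-\alpha^2).\]
So $\phi(\eta)\leq-\alpha^2/(1-\alpha)$, and the hyperplane $H=\eta^\perp$ satisfies
\[\frac{|E\setminus H|}{|H|}=\alpha-\phi(\eta)\geq\frac{\alpha}{1-\alpha}>\frac13.\qedhere\]
\end{proof}

\subsection{Shortest odd circuits}
\label{ssec:circuit}

In this subsection, $A\subseteq V\setminus\{0\}$ has an odd subset with sum zero, and $\{c_1,\ldots,c_k\}$ is a smallest such subset. Write $k=2m+1$, so that $m\geq1$, and let $Q$ be the span of the $c_i$. Since repeated terms cancel in pairs, no shorter odd sequence of elements of $A$ has sum zero, even with repetitions allowed.

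For $I\subseteq\{1,\ldots,k\}$ put $c_I=\sum_{i\in I}c_i$. The set $I$ and its complement give the same sum, and one of them has odd size. By minimality, $c_I=0$ only when $I$ is empty or has size $k$. Consequently $c_1,\ldots,c_{2m}$ is a basis of $Q$, we have $|Q|=4^m$, and each element of $Q$ equals $c_I$ for a unique $I$ of even size.

The first of our two estimates, and its proof, are due to Geelen \cite{g}.

\begin{lem}
\label{lem:inside}
If $m\geq2$, then each coset of $Q$ contains at most $2m+1$ elements of $A$.
\end{lem}

\begin{proof}
Let $a,a'\in A$ be distinct elements of one coset, and write $a+a'=c_I$ with $|I|$ even and positive. Then $a$, $a'$ and the $c_i$ with $i\notin I$ form an odd sequence of length $k+2-|I|$ with sum zero. Hence $|I|=2$.

Now fix $a$. The other elements of $A$ in its coset have the form $a+c_I$ with $|I|=2$. If $a+c_I$ and $a+c_J$ are two of them, then $|I\triangle J|=2$ by the previous paragraph, so $I$ meets $J$. Pairwise intersecting edges of the complete graph $K_k$ form a star or a triangle, so there are at most $k-1$ of them.
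\end{proof}

The second estimate is Cvetkovi\'c's inertia bound applied to the folded cube; see \cite[Chapter 2]{gm}.

\begin{lem}
\label{lem:outside}
Suppose that no two elements of $B\subseteq V$ differ by one of the $c_i$. Then each coset of $Q$ contains at most $s=\frac12\bigl(4^m-\binom{2m}{m}\bigr)$ elements of $B$.
\end{lem}

\begin{proof}
After translating $B$, it suffices to bound $|B\cap Q|$. On the space of functions $g\colon Q\to\mathbb R$, consider the quadratic form
\[q(g)=\sum_{x\in Q}\sum_{i=1}^k g(x)g(x+c_i).\]
It vanishes on every function supported on $B\cap Q$.

The characters $\psi\colon Q\to\{\pm1\}$ form an orthogonal eigenbasis for the matrix of $q$. If $\psi$ equals $-1$ on exactly $w$ of the basis vectors $c_1,\ldots,c_{2m}$, then its eigenvalue is
\[\sum_{i=1}^k\psi(c_i)=2(m-w)+(-1)^w.\]
This is positive for the $s$ characters with $w<m$, negative for the $s$ characters with $w>m$, and equal to $(-1)^m$ for all the rest. So $q$ is positive or negative definite on a subspace of dimension $4^m-s$. That subspace meets the space of functions supported on $B\cap Q$ only in $0$, and therefore $|B\cap Q|\leq s$.
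\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $H$ from Lemma \ref{lem:fourier}, and put $A=E\cap H$ and $B=E\setminus H$. Then
\begin{equation}
\label{eq:dense}
|B|>\tfrac13|H|\qquad\text{and}\qquad|A|+|B|>\tfrac12|H|.
\end{equation}
If no odd subset of $A$ has sum zero, then by Lemma \ref{lem:odd} some functional on $H$ equals $1$ on $A$. Its kernel misses $E$ and has codimension at most 2 in $V$, as required.

Otherwise, define $c_1,\ldots,c_{2m+1}$ and $Q\leq H$ as in Subsection \ref{ssec:circuit}. Each of $H$ and $V\setminus H$ is a union of $|H|/4^m$ cosets of $Q$. Since $E$ is triangle-free, Lemma \ref{lem:outside} applies to $B$ and gives
\[\frac{|B|}{|H|}\leq\frac12-\frac1{2\cdot4^m}\binom{2m}{m}.\]
The right side is $\frac14$ for $m=1$ and $\frac5{16}$ for $m=2$, so \eqref{eq:dense} forces $m\geq3$. In that range $\binom{2m}{m}\geq\binom{2m}{2}\geq4m+2$, and Lemma \ref{lem:inside} gives
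\[\frac{|A|}{|H|}\leq\frac{2m+1}{4^m}\leq\frac1{2\cdot4^m}\binom{2m}{m}.\]
Adding the two bounds yields $|A|+|B|\leq\frac12|H|$, which contradicts \eqref{eq:dense}.
\end{proof}

With Subsection \ref{ssec:main}, this proves Theorem \ref{thm:main} for every $t\geq2$.

\begin{thebibliography}{99}

\bibitem{bt}
S. Brandt and S. Thomass\'e, Dense triangle-free graphs are four-colorable: a solution to the Erd\H{o}s--Simonovits problem, manuscript.

\bibitem{bw}
A. A. Bruen and D. L. Wehlau, Long binary linear codes and large caps in projective space, \textit{Des. Codes Cryptogr.} 17 (1999), 37--60.

\bibitem{c}
R. Campbell, Dense $PG(n-1,2)$-free binary matroids, arXiv:1605.06546 (2016).

\bibitem{dt}
A. A. Davydov and L. M. Tombak, Quasiperfect linear binary codes with distance 4 and complete caps in projective geometry, \textit{Problems Inform. Transmission} 25 (1989), 265--275.

\bibitem{f}
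J. J. F. Fournier, Sharpness in Young's inequality for convolution, \textit{Pacific J. Math.} 72 (1977), 383--397.

\bibitem{g}
J. Geelen, A geometric version of the Andr\'asfai--Erd\H{o}s--S\'os theorem, arXiv:1401.5769 (2014).

\bibitem{gn}
J. Geelen and P. Nelson, The critical number of dense triangle-free binary matroids, \textit{J. Combin. Theory Ser. B} 116 (2016), 238--249.

\bibitem{gl}
W. Goddard and J. Lyle, Dense graphs with small clique number, \textit{J. Graph Theory} 66 (2011), 319--331.

\bibitem{gm}
C. Godsil and K. Meagher, \textit{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}, Cambridge University Press, 2016.

\bibitem{gs}
P. Govaerts and L. Storme, The classification of the smallest nontrivial blocking sets in $PG(n,2)$, \textit{J. Combin. Theory Ser. A} 113 (2006), 1543--1548.

\bibitem{tv}
T. Tao and V. H. Vu, \textit{Additive Combinatorics}, Cambridge University Press, 2006.

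\bibitem{t}
J. Tidor, Dense binary $PG(t-1,2)$-free matroids have critical number $t-1$ or $t$, arXiv:1508.07278 (2015).

\end{thebibliography}

\end{document}
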